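\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large \bf Exact Relativistic $N$-Body Motion\\ in Lineal Gravity}\\
\vspace{0.7cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The motion of relativistic self-gravitating point masses on a line has been
solved exactly for two bodies and studied numerically for three and four.
We solve it for any number of bodies of any masses, with a cosmological
constant $\Lambda$ of either sign. Between crossings the momenta and proper
separations are elementary functions of the proper time of any one body, and
the passage from one crossing to the next is algebraic. We obtain the sharp
value of $\Lambda$ below which the system stays bound for all time, the proper
periods of two unequal masses, and a family of exactly periodic three-body
orbits.
\end{abstract}

Self-gravitating particles on a line are a standard testing ground for stellar
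dynamics and for the statistical mechanics of long-range forces \cite{ogs}. The
Newtonian model owes much of its usefulness to one property: each body has
constant acceleration until two of them cross, so the motion can be followed
exactly for any $N$.

The relativistic model, reviewed in \cite{review}, has had no such description.
Its canonical theory was set up in \cite{OM}, and the 2-body problem with
$\Lambda=0$ was solved in \cite{MO}. Mann, Robbins and Ohta \cite{MRO} included
$\Lambda$ and found the separation of two equal masses as a function of proper
time. Unequal masses, in terms of an auxiliary time, and charges followed
\cite{MRO2,MROT}. For $N=3$ and $4$ the equations of motion have been integrated
numerically \cite{three,KMB,four}. Koop, Mann and Bachmann \cite{KMB} observed
that three bodies become unbound above a positive critical $\Lambda$, and left
its analytic determination open.

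In this paper we show that the Newtonian property survives to all orders in
the gravitational coupling. In a flat metric conformal to the physical one,
each body feels a constant force, and the forces change at a crossing by a
simple rule. This solves the equations of motion for every $N$. We then prove
that the solution is global and bounded when $\Lambda$ is less than an explicit
$\Lambda_c$, and that this threshold cannot be raised.

We use the action and conventions of \cite{MRO},
\begin{equation}\label{act}
I=\frac{1}{2\kappa}\int d^2x\sqrt{-g}\left\{\Psi R+\frac12(\nabla\Psi)^2
+\Lambda\right\}-\sum_{a=1}^N m_a\int d\tau_a ,
\end{equation}
where $\Psi$ is the dilaton, $\kappa=8\pi G$, $m_a>0$ and $N\ge2$. There is no
contact interaction. The field equations are $R=\nabla^2\Psi$ and
\begin{equation}\label{fe}
\frac12\nabla_\mu\Psi\nabla_\nu\Psi-\nabla_\mu\nabla_\nu\Psi
-g_{\mu\nu}\left(\frac14(\nabla\Psi)^2-\nabla^2\Psi\right)
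=\kappa T^P_{\mu\nu}+\frac{\Lambda}{2}g_{\mu\nu},
\end{equation}
with $T^P_{\mu\nu}$ the stress-energy of the bodies. Each body follows a
geodesic, the connection on its worldline being the mean of the two one-sided
limits \cite{MRO2}.

The canonical reduction \cite{OM,MRO,MRO2} uses the proper distance $x$ along
each slice. It gives the Hamiltonian $H=-\kappa^{-1}\int\Psi''dx$, where a prime
denotes $\partial_x$ and
\begin{equation}\label{con}
\Psi''-\frac{\Psi'^2}{4}+\kappa^2\pi^2-\frac{\Lambda}{2}
+\kappa\sum_aE_a\delta(x-z_a)=0,\qquad
2\pi'+\sum_ap_a\delta(x-z_a)=0 .
\end{equation}
We write $p_a=m_a\sinh\theta_a$, $E_a=m_a\cosh\theta_a$ and $v_a=p_a/E_a$. In
the center of inertia frame $\sum p_a=0$, the boundary conditions are
$\Psi'=2K$ to the left of all the bodies, $\Psi'=-2K$ to their right, and
$\kappa\pi=-w$ on both sides, where
\begin{equation}\label{Kw}
K=\frac{\kappa H}{4},\qquad w=\epsilon\sqrt{K^2+\frac{\Lambda}{2}} .
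\end{equation}
Time reversal exchanges $\epsilon=\pm1$, so we take $\epsilon=1$. We assume
$\Lambda>-\kappa^2H^2/8$, which omits only the endpoint of the allowed range.
We also assume that $\Psi$ is finite on the initial slice. Bodies sharing both
position and velocity are counted as one.

Number the bodies from left to right. Let region $a$ lie between bodies $a$ and
$a+1$, with regions $0$ and $N$ outside. The separation $r_a=z_{a+1}-z_a$ is
conjugate to $P_a=\sum_{b>a}p_b$. With $s=\Psi'/2$, the constraints (\ref{con})
say that $s$ drops by $\kappa E_a/2$ at body $a$, and that in region $a$
\begin{equation}\label{ric}
2s'=s^2-K_a^2,\qquad K_a^2\equiv w_a^2-\frac{\Lambda}{2},\qquad
w_a\equiv-\kappa\pi=w-\frac{\kappa}{2}P_a .
\end{equation}
Requiring $s$ to run from $K$ to $-K$ gives the transcendental equation that
determines $H(r,P)$. We shall not need to solve it.

The equation $R=\nabla^2\Psi$ states that $e^{\Psi}g_{\mu\nu}$ is flat.
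Auxiliary flat metrics of this kind are a familiar device in dilaton gravity
\cite{dil}. We set
\begin{equation}\label{metric}
g_{\mu\nu}dx^\mu dx^\nu=\frac{-dT^2+dY^2}{\Omega^2},\qquad \Psi=2\log\Omega ,
\end{equation}
and from now on contract indices with the flat metric $\eta_{\mu\nu}$.
Multiplied by $\Omega/2$, eq.~(\ref{fe}) becomes
\begin{equation}\label{flat}
\eta_{\mu\nu}\Box\Omega-\partial_\mu\partial_\nu\Omega
-\eta_{\mu\nu}\frac{(\partial\Omega)^2+\Lambda/2}{2\Omega}
=\frac{\kappa}{2}\sum_am_a\int d\zeta\,U_{a\mu}U_{a\nu}\,
\delta^2(X-X_a(\zeta)).
\end{equation}
Here $X=(T,Y)$, $d\zeta=\Omega\,d\tau$ and $U^\mu=(\cosh\theta,\sinh\theta)$.
The unit normal to a worldline is $n^\mu=(\sinh\theta,\cosh\theta)$.

In region $a$ the traceless part of (\ref{flat}) makes
$\partial_\mu\partial_\nu\Omega$ a multiple of $\eta_{\mu\nu}$, and equality of
mixed third derivatives makes the multiple constant. Thus $\Omega$ coincides
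there with a polynomial $\Omega_a$, and (\ref{flat}) reduces to
\begin{equation}\label{vac}
\partial_\mu\partial_\nu\Omega_a=-\frac{\kappa}{2}\sigma_a\eta_{\mu\nu},\qquad
\kappa\sigma_a\Omega_a=-(\partial\Omega_a)^2-\frac{\Lambda}{2}.
\end{equation}
We call the constant $\sigma_a$ the tension of the region. If the Hessians of
two polynomials $f$ and $g$ are constant multiples of $\eta_{\mu\nu}$,
differentiation shows that
\begin{equation}\label{form}
\langle f,g\rangle\equiv\partial f\cdot\partial g-\frac12(f\Box g+g\Box f)
\end{equation}
is constant. The second of eqs.~(\ref{vac}) reads
$\langle\Omega_a,\Omega_a\rangle=-\Lambda/2$, so it holds everywhere if it
holds at one point.

Since $\eta_{\mu\nu}-n_\mu n_\nu=-U_\mu U_\nu$, the delta functions in
(\ref{flat}) require $\partial_\mu\Omega$ to jump by $-\kappa m_an_\mu/2$ across
body $a$, with $\Omega$ continuous. Write
$\Omega_a-\Omega_{a-1}=-\kappa W_a/2$. The matching conditions are then $W_a=0$
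and $\partial_\mu W_a=(-p_a,E_a)$ on the worldline. Imposing them at $T=T_0$,
where values carry a superscript $0$, gives
\begin{equation}\label{W}
W_a=E_a^0(Y-Y_a^0)-p_a^0(T-T_0)
+\frac{F_a}{2}\left[(Y-Y_a^0)^2-(T-T_0)^2\right],
\end{equation}
with $F_a\equiv\sigma_a-\sigma_{a-1}$. Because $\langle W_a,W_a\rangle=m_a^2$,
the gradient of $W_a$ has length $m_a$ all along the curve $W_a=0$. The
matching conditions therefore persist if and only if the body moves on this
curve. Explicitly,
\begin{equation}\label{sol}
p_a=p_a^0+F_a(T-T_0),\qquad
Y_a=Y_a^0+(T-T_0)\tanh\frac{\theta_a+\theta_a^0}{2}.
\end{equation}
These are the hyperbolae of special-relativistic masses joined by strings of
tension $\sigma_a$, as in \cite{BBHP}.

The geodesic equation is now automatic. Let a bar denote the mean over the two
sides of a worldline. Subtracting the second of eqs.~(\ref{vac}) on the two
sides gives $F_a\Omega=m_a\,n\cdot\partial\bar\Omega$, so that by (\ref{sol})
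\begin{equation}\label{geo}
\frac{d\theta_a}{d\tau_a}=\frac{F_a\Omega}{m_a}=n\cdot\partial\bar\Omega .
\end{equation}
Equality of the outer terms is the geodesic equation of (\ref{metric}).

Any solution of (\ref{con}) supplies the constants in (\ref{sol}). On the
initial slice put $\Omega=e^{\Psi/2}$, $dY=\Omega\,dx$ and
$\partial_T\Omega=w_a$, so that $\partial_Y\Omega=s$. Define the tensions by
\begin{equation}\label{ten}
\kappa\sigma_a\Omega=K_a^2-s^2 .
\end{equation}
By (\ref{ric}), $\sigma_a$ is independent of $x$ and
$\partial_Y^2\Omega=-\kappa\sigma_a/2$. The data in each region therefore extend
uniquely to a solution of (\ref{vac}), and the jumps in (\ref{con}) give
(\ref{W}). The boundary conditions give $\sigma_0=\sigma_N=0$, and a choice of
origin makes $\Omega_0=wT+KY$ and $\Omega_N=wT-KY$. Until the first crossing,
the fields are given on the domain $\Omega>0$ by (\ref{metric}) with
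\begin{equation}\label{Om}
\Omega=wT-\frac{\kappa}{4}\sum_aW_a\,{\rm sgn}(Y-Y_a(T)).
\end{equation}
Reading these steps backwards shows that (\ref{con}) holds on every slice of
constant $T$, with the same $H$.

Let $\ell_a=Y_{a+1}-Y_a$, and let $\hat\Omega_a$ be the value of $\Omega$ at body
$a$. The total drop of $s$ is $2K$, so
\begin{equation}\label{H}
H=\sum_{a=1}^NE_a+\sum_{a=1}^{N-1}\sigma_a\ell_a .
\end{equation}
The proper separations $r_a=\int dY/\Omega_a$ are
\begin{equation}\label{r}
r_a=\frac{2}{K_a}\tanh^{-1}
\frac{K_a\ell_a}{\hat\Omega_a+\hat\Omega_{a+1}+\kappa\sigma_a\ell_a^2/4}.
\end{equation}
For imaginary $K_a$ this is an inverse tangent with values in $[0,\pi)$, and
for $K_a=0$ the limit is meant.

At a crossing the positions and momenta are continuous. We relabel the bodies
in their outgoing order and repeat the construction, in which only the regions
of zero width change. Since $\Omega$ stays continuous with bounded gradient, no
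extra source appears in (\ref{flat}) at the crossing point.

For two bodies $a$ and $a+1$, let $B=\partial\Omega_{a-1}$ at that point and let
$q_1,q_2$ be their gradient jumps. The four regions meeting there have gradients
$B$, $B+q_1$, $B+q_2$ and $B+q_1+q_2$, and
\[
B^2+(B+q_1+q_2)^2-(B+q_1)^2-(B+q_2)^2=2q_1\cdot q_2 .
\]
Hence (\ref{vac}) gives
\begin{equation}\label{cross}
\sigma_a^{\rm new}=\sigma_{a-1}+\sigma_{a+1}-\sigma_a^{\rm old}
+\frac{\kappa\,(E_aE_{a+1}-p_ap_{a+1})}{2\hat\Omega_a}.
\end{equation}
This is an analogue of the known consistency relations for colliding shells
\cite{shell}.

The next crossing is the earliest point at which $W_b=W_{b+1}=0$ for some $b$,
on the branches of positive energy. The combination $F_{b+1}W_b-F_bW_{b+1}$ has
no quadratic term, and if both forces vanish neither do $W_b$ and $W_{b+1}$.
Each candidate is thus the root of an equation of degree at most two.
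Eqs.~(\ref{sol}) and (\ref{cross}) carry the system from one crossing to the
next using only arithmetic and square roots.

We next verify that this motion is the one generated by $H(r,P)$, and identify
the canonical time $t$. Let $I_a=\int dx/\Omega$ over region $a$. Then
\begin{equation}\label{rdot}
\frac{dr_a}{dT}=\frac{v_{a+1}}{\hat\Omega_{a+1}}-\frac{v_a}{\hat\Omega_a}
-w_aI_a,\qquad \frac{dP_a}{dT}=-\sigma_a .
\end{equation}
Under a variation of $(r,P)$, eq.~(\ref{ric}) gives
$(\delta s/\Omega)'=-w_a\delta w_a/\Omega$. So $\delta s/\Omega$ changes by
$-w_aI_a\delta w_a-\kappa\sigma_a\delta r_a/2$ across region $a$, and by
$-\kappa v_a\delta p_a/(2\hat\Omega_a)$ across body $a$. These changes add up to
$-\delta K(1/\hat\Omega_1+1/\hat\Omega_N)$. Substituting $p_a=P_{a-1}-P_a$ and
$\delta w_a=K\delta K/w-\kappa\,\delta P_a/2$, we find
\begin{equation}\label{ham}
J\,\delta H=\sum_{a=1}^{N-1}\left(\frac{dr_a}{dT}\delta P_a
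-\frac{dP_a}{dT}\delta r_a\right),\qquad
2J=\frac{1}{\hat\Omega_1}+\frac{1}{\hat\Omega_N}
-\frac{K}{w}\sum_{a=1}^{N-1}w_aI_a .
\end{equation}
Wherever $J\ne0$ these are Hamilton's equations with $dt=J\,dT$. Using
(\ref{rdot}), $d\hat\Omega_1/dT=w+Kv_1$ and $d\hat\Omega_N/dT=w-Kv_N$, we can
integrate to get
\begin{equation}\label{t}
t=\frac{K(z_N-z_1)+\log(\hat\Omega_1\hat\Omega_N)}{2w}+{\rm const}.
\end{equation}
The coordinate $t$ fails where $J=0$, as was seen for two bodies in
\cite{MRO2}. The solution in terms of $T$ is regular there.

The proper times can be found just as explicitly. On the worldline of body $a$
let $u=d\theta/d\tau=F_a\Omega/m_a$ and
$h=d\log\Omega/d\tau=U\cdot\partial\Omega$. The normal derivatives of $\Omega$
on the two sides are $u\pm\kappa m_a/4$, so averaging (\ref{vac}) gives
\begin{equation}\label{omega}
\kappa\bar\sigma\Omega=h^2-u^2-\omega_a^2,\qquad
\omega_a^2\equiv\frac{\kappa^2m_a^2+8\Lambda}{16}.
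\end{equation}
Also $du/d\tau=uh$ and $dh/d\tau=u^2+\kappa\bar\sigma\Omega/2$. Together these
give
\[
2\frac{d}{d\tau}(h\pm u)=(h\pm u)^2-\omega_a^2 ,
\]
so the functions $f_\pm\propto(\Omega e^{\pm\theta})^{-1/2}$ obey
$d^2f_\pm/d\tau^2=\omega_a^2f_\pm/4$. Taking $\tau=0$ and $f_\pm=1$ at $T_0$, we
obtain
\begin{equation}\label{f}
f_\pm=\cosh\frac{\omega_a\tau}{2}
-\frac{h^0\pm u^0}{\omega_a}\sinh\frac{\omega_a\tau}{2},\qquad
e^{\theta_a}=e^{\theta_a^0}\frac{f_-}{f_+},\qquad
\hat\Omega_a=\frac{\hat\Omega_a^0}{f_+f_-}.
\end{equation}
Integration of $d(T\pm Y_a)/d\tau=\hat\Omega_ae^{\pm\theta_a}$ then yields
\begin{equation}\label{Ttau}
T\pm Y_a=T_0\pm Y_a^0
+\frac{2\hat\Omega_a^0e^{\pm\theta_a^0}}{\omega_af_\pm}
\sinh\frac{\omega_a\tau}{2}.
\end{equation}
These expressions are even in $\omega_a$, and so cover $\omega_a^2\le0$ as well.
Inserting $T(\tau)$ into (\ref{sol}), (\ref{r}) and (\ref{t}) gives every
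momentum, every separation and $t$ as elementary functions of the proper time
of the chosen body.

Charges $e_a$ are easily included. The electric field ${\cal E}_a$ is constant
in each region, jumps by $e_a$ at body $a$, and equals $\mp\frac12\sum e_a$
outside. It replaces $\Lambda$ by $\Lambda_a=\Lambda-\kappa{\cal E}_a^2$ in
region $a$ \cite{MROT,review}. The subtraction that led to (\ref{geo}) now gives
$F_a\Omega=m_a\,n\cdot\partial\bar\Omega+e_a\bar{\cal E}$, which is the Lorentz
force law. The solution above therefore holds with two further changes: a term
$-e_ae_{a+1}/\hat\Omega_a$ is added to (\ref{cross}), and in (\ref{f}) and
(\ref{Ttau}) we have
$\omega_a^2=\kappa^2m_a^2/16+\bar\Lambda/2+(e_a\bar{\cal E}/m_a)^2$. In the rest
of the paper the bodies are neutral.

We turn to the motion over long times. Let $M$ be the total mass and $m$ the
smallest mass, take $H>M$, and define
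\begin{equation}\label{Lc}
\Lambda_c=\frac{\kappa^2H^2m^2(M-m)^2}{2\,(H^2-M^2)\,[H^2-(M-2m)^2]} .
\end{equation}
Consider initial data whose Hamiltonian density $-\Psi''/\kappa$ is
non-negative. This means that $\sigma_a\ge0$ in each region of non-zero width.
We shall prove the following.

{\it If $\Lambda<\Lambda_c$, the solution with such data exists for all
$0<T<\infty$, with finitely many crossings in each compact interval. Every
worldline has infinite proper length in both directions, $E_a\le H$, and}
\begin{equation}\label{L}
z_N-z_1\le L\equiv
\frac{2H(H-M)(\kappa H+4w)}{\kappa^2m^2(M-m)^2(1-\Lambda_+/\Lambda_c)},
\qquad\Lambda_+\equiv\max(\Lambda,0).
\end{equation}
{\it If $\Lambda>\Lambda_c$, there are such data, with the same masses and the
same $H$, for which a separation diverges in finite proper time.}

The condition on the data holds whenever all the bodies start at one point.
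For $\Lambda\le0$ it always holds. In that case
$|K_a-K_{a-1}|\le\kappa|p_a|/2<\kappa E_a/2$, so $s-K_a$ and $s+K_a$ both
decrease strictly at each body. By (\ref{ric}) neither changes sign within a
region. The first vanishes in region $0$ and the second in region $N$. Thus
$|s|<K_a$ in between, and (\ref{ten}) gives $\sigma_a>0$.

To obtain (\ref{L}), take a point of an inner region $a$. Let $H_-$ and $H_+$ be
the parts of the sum (\ref{H}) lying to its left and right, and $M_\mp$ the
corresponding rest masses. Then $s=\kappa(H_+-H_-)/4$, and (\ref{ten}) becomes
\begin{equation}\label{force}
\sigma_a\Omega=\frac{\kappa}{4}{\cal G}-wP_a,\qquad
{\cal G}\equiv H_+H_-+P_a^2 .
\end{equation}
From $H_++H_-=H$ and (\ref{Kw}) we have the identity
\begin{equation}\label{id}
{\cal G}^2-\left(\frac{4wP_a}{\kappa}\right)^2
=(H_+^2-P_a^2)(H_-^2-P_a^2)-\frac{8\Lambda}{\kappa^2}P_a^2 .
\end{equation}
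When the density is non-negative, the triangle inequality gives
$H_\pm\ge(P_a^2+M_\pm^2)^{1/2}$. Adding these two bounds and solving for $P_a$
gives
\[
P_a^2\le\frac{(H^2-M^2)(H^2-M^2+4M_+M_-)}{4H^2}
\le\frac{\kappa^2M_+^2M_-^2}{8\Lambda_c},
\]
where the last step uses $M_+M_-\ge m(M-m)$. For $\Lambda<\Lambda_c$ the right
side of (\ref{id}) is therefore at least $m^2(M-m)^2(1-\Lambda_+/\Lambda_c)$.
Since $0<{\cal G}\le H^2/2$ and $|P_a|\le H/2$, it follows that
\begin{equation}\label{low}
\sigma_a\Omega\ge\frac{H-M}{L}>0 .
\end{equation}

Regions of zero width contribute nothing to $H_\pm$. So (\ref{low}) applies
also to a region newly created at a crossing, and the tensions remain positive.
Eq.~(\ref{H}) now gives $E_a\le H$ and $H-M\ge\sum_a\int\sigma_a\Omega\,dx$,
which with (\ref{low}) proves (\ref{L}).

Furthermore $\Omega$ is concave in $Y$, so $|s|\le K$ and
$\Omega\le\min(\Omega_0,\Omega_N)\le wT$. As $s=(\log\Omega)'$, the function
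$\Omega$ varies by at most a factor $e^{KL}$ across the system. The relation
$2wT=\hat\Omega_1+\hat\Omega_N+K\int_{z_1}^{z_N}\Omega\,dx$ then gives
\begin{equation}\label{OT}
\frac{2e^{-KL}}{2+KL}\,wT\le\Omega\le wT\qquad(Y_1\le Y\le Y_N).
\end{equation}
On any range of $T$ bounded away from $0$ and $\infty$, the quantities $\Omega$,
$1/\Omega$, $\partial\Omega$ and $\theta_a$ are thus bounded across the system.
By (\ref{vac}) so are the tensions.

It remains to exclude an accumulation of crossings. For a group of consecutive
bodies define
\[
{\cal I}=\sum_{a<b}\left(\langle W_a,W_b\rangle-m_am_b\right)
=\frac12\Big\langle\sum W_a,\sum W_a\Big\rangle-\frac12\Big(\sum m_a\Big)^2 .
\]
The sum $\sum W_a$ is fixed by the two regions flanking the group. Hence
${\cal I}$ is conserved, even through internal crossings, as long as no member
meets an outsider. Evaluating (\ref{form}) at body $b$, with $y=Y_b-Y_a\ge0$,
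gives
\[
\langle W_a,W_b\rangle=m_am_b\cosh(\theta_a-\theta_b)
+y\left(F_aE_b-F_bE_a-\tfrac12F_aF_by\right).
\]
Suppose that $\Omega$, $1/\Omega$, $\partial\Omega$ and $\theta$ are bounded on
the group, and that its spread in $Y$ and $\theta$ is at most $\rho$. By
(\ref{geo}) and the gradient jumps,
\[
\frac{F_a}{m_a}-\frac{F_b}{m_b}\ge\frac{\kappa(m_a+m_b)}{4\hat\Omega_a}-O(\rho).
\]
There are therefore $\rho>0$ and $c>0$, depending only on those bounds and the
parameters of the model, such that a spread of at most $\rho$ implies
\begin{equation}\label{coer}
{\cal I}\ge c\sum_{a<b}\left[(\theta_a-\theta_b)^2+|Y_a-Y_b|\right].
\end{equation}

Now let the solution be known up to some $T_*\in(0,\infty)$. The forces are
bounded, so the position and rapidity of each body have limits at $T_*$. Group
together the bodies for which both limits agree. Bodies in different groups do
not meet in some interval before $T_*$, so each group is consecutive and has
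constant ${\cal I}$ there. This constant is zero, since ${\cal I}\to0$ as
$T\to T_*$. By (\ref{coer}) the members of a group already share position and
velocity before $T_*$. Applied at the first time any two bodies do so, this
shows that they never do.

Each group is therefore a single body. Crossings do not accumulate at $T_*$,
any bodies meeting there have distinct velocities, and the solution continues.
The same argument applies towards the past. Finally
$d\tau_a=m_a\,dT/(E_a\hat\Omega_a)\ge m_a\,dT/(HwT)$, so the proper times
diverge at both ends. This proves the first statement.

For the second, let $\Lambda>\Lambda_c$ and start all the bodies at one point
with total energy $H$. Send the lightest to the left, and the others to the
right with distinct but nearly equal rapidities. As their spread tends to zero,
the right side of (\ref{id}) for region $1$ tends to
$m^2(M-m)^2(1-\Lambda/\Lambda_c)<0$. For a small spread we thus have
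$\sigma_1<0$, and $P_1$ grows linearly in $T$. We follow it up to the value
\[
P_\infty=\frac{2}{\kappa}\left(w+\sqrt{\Lambda/2}\right)>\frac{H}{2}.
\]

While the spread of the group $2,\dots,N$ is less than a small $\rho$, its
rapidities are bounded and positive, so it does not meet body $1$. Both
$\hat\Omega_1$ and $\hat\Omega_N$ increase, because $w>K$. Integrating
(\ref{ric}) inwards from body $N$ bounds $\Omega$, $1/\Omega$ and
$\partial\Omega$ on the narrow group, so (\ref{coer}) applies and its crossings
do not accumulate. If the conserved ${\cal I}$ is chosen small enough,
(\ref{coer}) keeps the spread below $\rho/2$, and these conditions persist.

At $P_1=P_\infty$ we would have $K_1=0$, so that
$\Omega_1=-s^2/(\kappa\sigma_1)$. At the left end of region $1$ we would have
$s=K-\kappa E_1/2<0$. At its right end $s=\kappa H_+/2-K>0$, because
$H_+\ge P_\infty-O(\rho)$. Hence $\Omega$ acquires a zero inside region $1$ at
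or before this time. The first such zero is double, and $r_1=\int dY/\Omega$
diverges as it forms. The proper times are finite, since $\Omega$ is bounded
below on the worldlines. This completes the proof.

For two equal masses (\ref{Lc}) becomes $\kappa^2m^4/[2(H^2-4m^2)]$, the
critical value of \cite{MRO}, and $P_\infty$ is the momentum at which the
separation was found there to diverge. The divergence occurs because the slice
touches $\Omega=0$, the conformal infinity of the de Sitter region between the
bodies.

The solution is especially simple for $N=2$ with arbitrary masses. At each
crossing the momentum has the magnitude $p_*$ fixed by $H=E_1^*+E_2^*$, where
$E_a^*=(p_*^2+m_a^2)^{1/2}$. Let body $a$ leave to the right, with
$m_a\sinh\theta_*=p_*$. On its worldline
$\partial\bar\Omega=\partial\Omega_N+\kappa m_an/4$. Until the next crossing,
(\ref{f}) therefore gives
\begin{equation}\label{two}
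P_1=\frac{m_a}{2}\left(e^{\theta_*}\frac{f_-}{f_+}
-e^{-\theta_*}\frac{f_+}{f_-}\right),\qquad
h^0\pm u^0=(w\mp K)e^{\pm\theta_*}\pm\frac{\kappa m_a}{4}.
\end{equation}
By reflection the same formula holds for the other body, $b$, with its own mass
and proper time. The separation follows from (\ref{r}), (\ref{H}) and
(\ref{force}), from which $\sigma_1$ cancels.

For $\Lambda<\Lambda_c$ the bodies meet again when $P_1=-p_*$, that is, when
$e^{\theta_*}f_-=e^{-\theta_*}f_+$. The full period, consisting of two such
passages, as measured by body $a$ is
\begin{equation}\label{period}
\Delta\tau_a=\frac{16}{\sqrt{\kappa^2m_a^2+8\Lambda}}\,
\tanh^{-1}\left(\frac{p_*\sqrt{\kappa^2m_a^2+8\Lambda}}
{\kappa m_a\sqrt{p_*^2+m_b^2}}\right).
\end{equation}
Setting $m_a=m_b$ recovers all three cases of the period given in \cite{MRO}.

For three bodies of equal mass $m$ we can construct orbits whose entire
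sequence of crossings is known. Choose any $0<\beta<\nu$. Let bodies $1$ and $2$
emerge from a crossing with
\[
\theta_1=-\nu-\beta,\qquad \theta_2=\nu-\beta,\qquad p_3=-p_1-p_2>0 .
\]
In what follows $\theta_a$, $p_a$ and $E_a$ denote these initial values. Put
$Q=4\cosh^2\nu-1$ and
$\xi=(p_1^2+p_1p_2+p_2^2)/m^2=Q\sinh^2\beta+\sinh^2\nu$, and take
\begin{equation}\label{orbit}
H=2E_1+E_2+p_2\tanh\nu=\frac{mQ\cosh\beta}{\cosh\nu},\qquad
w=\frac{\kappa m\sinh\beta}{4\cosh\nu}\left(Q+\frac{Q^2-1}{2\xi}\right).
\end{equation}
This fixes $\Lambda=2w^2-\kappa^2H^2/8$. At the crossing point (\ref{force})
gives
\begin{align*}
\sigma_1\Omega&=\frac{\kappa}{4}(HE_1-m^2)+wp_1
=\frac{\kappa(Q-1)}{4\xi}\,p_2^2,\\
\sigma_2\Omega&=\frac{\kappa}{4}\left[H(E_1+E_2)-4m^2\cosh^2\nu\right]
+w(p_1+p_2)=-\frac{\kappa(Q-1)}{4\xi}\,p_1p_2 .
\end{align*}
Both tensions are positive, and $w$ has been chosen so that
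$p_2/\sigma_1=-p_1/\sigma_2\equiv\Delta$. By (\ref{sol}), after a time $\Delta$
the three rapidities are $(-\theta_3,-\theta_1,-\theta_2)$.

The initial position of body $3$ is fixed by (\ref{H}). With the identity
$E_b-E_a=(p_a+p_b)\tanh\frac12(\theta_b-\theta_a)$, it is given by
\[
\ell_2=\frac{E_1-E_3+p_2\tanh\nu}{\sigma_2}
=\Delta\left(\tanh\nu-\tanh\frac{\theta_3-\theta_2}{2}\right),
\]
which is positive because $\theta_3<-\theta_1$. By (\ref{sol}) this is exactly
the distance that body $2$ gains on body $3$ in the time $\Delta$. No crossing
occurs earlier, since bodies $1$ and $2$ move in opposite directions and
$Y_3-Y_2$ is concave in $T$.

We must also check that $\Omega$ stays positive. At an outer body with outward
momentum $P$, eq.~(\ref{force}) reads
$\sigma\Omega=\kappa(H\sqrt{P^2+m^2}-m^2)/4-wP$. For $\Lambda\le0$ this is
positive by (\ref{id}). For $\Lambda>0$ it decreases with $P$, and we have just
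seen that it is positive at the largest value that occurs, $P=-p_1$. Concavity
then gives $\Omega>0$ between the bodies.

After bodies $2$ and $3$ cross, the rapidities from left to right are
$(-\theta_3,-\theta_2,-\theta_1)$. By (\ref{H}) and (\ref{force}) the state is
the mirror image of the initial one, up to a common rescaling of $T$, $Y$ and
$\Omega$ that only shifts $\Psi$. The motion is therefore periodic, with six
crossings per period. No pair crosses twice in succession, as in the annulus
orbits found numerically in \cite{three,KMB}.

As $\beta\to0$ we have $w\to0$, so $\Lambda<0$. As $\beta\to\nu$ we have
$\sigma_1\Omega\to0$, which gives $w/K\to(Q\cosh2\nu-1)/(Q\sinh2\nu)$. This
exceeds $1$ because $Q>e^{2\nu}$, so $\Lambda>0$. For every relative rapidity
$2\nu$, however large, the family thus contains orbits with negative, zero and
positive $\Lambda$.

In summary, eqs.~(\ref{sol}), (\ref{Om}) and (\ref{cross}) solve the
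relativistic $N$-body problem on a line in the same sense in which the
Newtonian problem is solved, and (\ref{Lc}) is its sharp binding threshold. The
earlier exact solutions known to us describe two bodies
\cite{MO,MRO,MRO2,MROT} or special configurations, such as equally spaced
bodies on a circle \cite{KM}. The result does not imply integrability. The
chaos reported in \cite{three,KMB,four} must arise from iterating the algebraic
map between crossings, and can now be studied through that map. We have not
treated initial data on which the dilaton is singular. The binding threshold
for charged bodies, the stability of the orbits (\ref{orbit}), and relaxation
at large $N$ also remain open.

\end{document}
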